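\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\FR{\frac}
\def\FL#1{\lfloor{#1}\rfloor}
\def\CL#1{\lceil{#1}\rceil}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\hc{\hat\chi}

\title{Fractional Separation Dimension of Graphs without $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it fractional separation dimension} $\pi_f(G)$ is the reciprocal of the
largest $t$ such that some random ordering of $V(G)$ separates each pair of
nonincident edges with probability at least $t$.  Loeb and West proved
$\pi_f(G)\le3$ for all $G$, and $\pi_f(G)\le3-\Omega(n^{-4})$ for $K_4$-free
graphs with $n$ vertices.  We show that the maximum over the latter family is
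$$3-\FR3n-\Bigl(\FR92+o(1)\Bigr)n^{-4/3}.$$
Complete tripartite graphs with one part of size about $\FR12n^{2/3}$ achieve
this estimate.  The graph that Loeb and West conjectured to be extremal is not
extremal for any $n>150$.

We also compute $\pi_f$ for every complete bipartite graph, proving their
conjecture that $K_{\CL{n/2},\FL{n/2}}$ is extremal among bipartite graphs.
Finally, for circular orderings, the maximum over $K_4$-free graphs is
$\FR32-\FR{3+o(1)}{4n}$.
\end{abstract}

\section{Introduction}

An ordering of the vertices of a graph $G$ {\it separates} two nonincident edges
if one of them ends before the other begins.  Basavaraju, Chandran, Golumbic,
Mathew, and Rajendraprasad~\cite{BCGMR} defined the {\it separation dimension}
to be the size of a smallest family of orderings in which each such pair is
separated at least once.  It is logarithmic in $n$ for $K_n$~\cite{BCGMR} and at
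most linear in the maximum degree (Scott and Wood~\cite{SW}).
Yuster~\cite{Y} studied families that separate all pairs equally often.

Loeb and West~\cite{LW} introduced the fractional version $\pi_f(G)$ and
described it by a game (see also~\cite{SU}).  The {\it ordering player} selects
an ordering and wins if it separates the pair of nonincident edges selected by
the {\it pair player}.  Writing $\nu(G)$ for the value of this game, we have
$\pi_f(G)=1/\nu(G)$.  Adding edges or vertices cannot decrease $\pi_f$.

The main result of~\cite{LW} is that $\pi_f(G)\le3$, with equality exactly when
$G$ contains $K_4$.  In quantitative form, let $f(n)$ be the maximum of $\pi_f$
over $K_4$-free graphs with $n$ vertices.  Theorems 3.1 and 6.4 of~\cite{LW} give
$$3-\FR{15}{4n}-O(n^{-2})\le f(n)\le3-\FR{36}{n^4}+O(n^{-5}).$$
We know of no later improvement to either side.  The lower bound comes from
$K_{1,\FL{(n-1)/2},\CL{(n-1)/2}}$, which Loeb and West conjectured to be
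extremal for $n\ge10$ \cite[Conjecture~1.5]{LW}.  We improve both bounds so that
they agree in three terms.

\begin{theorem}\label{main}
$f(n)=3-\FR3n-\bigl(\FR92+o(1)\bigr)n^{-4/3}$.
\end{theorem}

In Section~\ref{sec:part}, we obtain orderings from random partitions of $V(G)$.
A short argument gives $f(n)\le\FR{6n}{2n+1}$ for every $n\ge4$, which already
settles the order of $3-f(n)$.  We then construct partitions with prescribed
correlations.  These give the sharp coefficient of $1/n$, also for triangle-free
graphs.  In Section~\ref{sec:extremal}, we prove the upper bound in
Theorem~\ref{main} by analyzing graphs that are close to $K_{n/2,n/2}$.

In Section~\ref{sec:multi}, we study complete multipartite graphs.  We find
$\pi_f(K_{l,m})$ for all $l$ and $m$; the cases $K_{m,m}$ and $K_{m+1,qm}$ appear
in~\cite{LW}.  The formula proves their Conjecture~1.4, that the balanced
complete bipartite graph is extremal among bipartite graphs of its order.  We
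then use $K_{s,m,m}$ to prove the lower bound in Theorem~\ref{main} and to refute
Conjecture~1.5 of~\cite{LW} for all $n>150$.

Theorem~\ref{main} is asymptotic.  We do not determine $f(n)$ or the extremal
graphs exactly, and the resulting inequality $f(n)\le\FR{3n}{n+1}$ is proved only
for large $n$.

\begin{question}
Is $f(n)$ attained by a complete tripartite graph when $n$ is large?  Does
$f(n)\le\FR{3n}{n+1}$ hold for all $n$?
\end{question}

Finally, in Section~\ref{sec:circ}, we find the sharp coefficient of $1/n$ in the
corresponding problem for circular orderings.

\section{Random Partitions and Eigenvalues}\label{sec:part}

Throughout, $A$ is the adjacency matrix of $G$ and $J$ is the all-ones matrix.
Norms are Euclidean or operator norms, and $M\succeq M'$ means that $M-M'$ is
positive semidefinite.  Asymptotic estimates are uniform over graphs and pairs,
with $n$ assumed large.

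Let $P=\{ab,cd\}$ be a pair of nonincident edges.  Its {\it cross pairs} are
$ac$, $ad$, $bc$, and $bd$.  The {\it gain} of $P$ under a random ordering is the
probability that $P$ is separated, minus $\FR13$.  For a symmetric matrix $M$
indexed by the vertices, put
\begin{align*}
M[P]&=M_{ab}+M_{cd}-\tfrac12(M_{ac}+M_{ad}+M_{bc}+M_{bd}),\\
M[P,a]&=M_{cd}-\tfrac12(M_{bc}+M_{bd}),
\end{align*}
and define $M[P,v]$ for the other vertices $v$ of $P$ symmetrically.  These
expressions ignore the diagonal and vanish when $M=J$.  Note that $A[P]$ is half
the number of nonadjacent cross pairs.  Hence $A[P]\ge\FR12$ when $G$ is
$K_4$-free, and $A[P]\ge1$ when $G$ is triangle-free.

A random coloring of vertices with colors $1,\dots,k$ is {\it symmetric} if
permuting the colors preserves its distribution.  Let $p_{uv}$ be the probability
that $u$ and $v$ receive the same color.  The {\it associated ordering} puts each
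vertex of color $i$ at an independent uniform point of $(\FR{i-1}k,\FR ik)$ and
reads the vertices from left to right.  The case values in part (a) below also
occur in Yuster's construction from affine planes~\cite[Table~1]{Y}.

\begin{prop}\label{partition}
Consider a symmetric coloring with $k\ge4$ colors.

{\rm(a)} In the associated ordering, $P$ has gain $\FR13p[P]$.

{\rm(b)} If the vertex $a$ of $P$ is instead put at a fixed point $t\in[0,1]$,
then $P$ has gain $\kappa_k(t)\,p[P,a]$, where
$\kappa_k(t)=\FR16+t(1-t)+O(1/k)$ uniformly in $t$.
\end{prop}
\begin{proof}
Every ordering separates exactly one of the three perfect matchings on
$\{a,b,c,d\}$.  Both formulas are linear in $p$, so we may condition on the
partition of the relevant vertices into color classes.

(a) If the class sizes are $(4)$, $(3,1)$, or $(1,1,1,1)$, then the three
matchings are equivalent by symmetry, and both sides are $0$.  For sizes
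$(2,1,1)$, the separation probability is $\FR23$ or $\FR16$, according as the
large class is an edge of $P$ or a cross pair; correspondingly $p[P]$ is $1$ or
$-\FR12$.  For sizes $(2,2)$, the probability is $1$ or $0$, and $p[P]$ is $2$ or
$-1$.

(b) If $\{b,c,d\}$ forms one class or three classes, then again both sides are
$0$.  Define $\kappa_k(t)$ to be the gain when the classes are $\{c,d\}$ and
$\{b\}$.  By symmetry, the gain is $-\FR12\kappa_k(t)$ for each of the two other
partitions, which proves the formula.  With probability $1-O(1/k)$, neither of
the two intervals used contains $t$.  In that event, $P$ is separated unless the
interval of $\{c,d\}$ lies between $a$ and $b$.  Thus
$\FR13+\kappa_k(t)=1-\FR12\bigl(t^2+(1-t)^2\bigr)+O(1/k)$.
\end{proof}

\begin{cor}
If $G$ is $K_4$-free and has chromatic index $r$, then
$\pi_f(G)\le\FR{6r}{2r+1}$.  In particular, $f(n)\le\FR{6n}{2n+1}$.
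\end{cor}
\begin{proof}
Partition $E(G)$ into $r$ matchings, and pick one at random.  Use its edges and
the uncovered vertices as color classes, with the colors assigned at random.  Now
$p_{uv}=A_{uv}/r$, so each gain is at least $\FR1{6r}$.  Also
$r\le\chi'(K_n)\le n$.
\end{proof}

To do better, we need partitions with prescribed correlations.  We color the
vertices in turn, with conditional probabilities linear in the earlier choices.
This is a $k$-color version of a sampling method of Qaqish~\cite{Q} for
correlated binary variables; our task is to show that the probabilities almost
never leave their range.  We use Freedman's inequality~\cite{F}: if martingale
differences have absolute value at most $R$, and their conditional variances
always sum to at most $S$, then their sum has absolute value at least $x$ with
probability at most $2\exp(-x^2/(2S+2Rx/3))$.

\begin{prop}\label{round}
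Let $2\le k\le n$ and $k\tau\le(\ln n)^{-2}$.  Let $C$ be a positive definite
matrix with unit diagonal, indexed by at most $n$ vertices, such that

{\rm(i)} $|C_{uv}|\le\tau$ for $u\ne v$, and

{\rm(ii)} $(Cy)_v^2\le\tau\,y^TCy$ for each vertex $v$ and each vector $y$ with
$y_v=0$.

\noindent
There is a symmetric $k$-coloring with
$p_{uv}=\FR1k+(1-\FR1k)C_{uv}+O(n^{-3})$, in which any two given disjoint vertex
pairs are both monochromatic with probability at most $4/k^2$.
\end{prop}
\begin{proof}
Number the vertices, and take the Cholesky factorization
$C_{uv}=\sum_j\ell_{uj}\ell_{vj}d_j$, where $\ell_{vv}=1$ and $\ell_{vj}=0$ for
$j>v$.  Let $C'$ be the submatrix on the vertices before $v$, and let $w$ be the
corresponding part of column $v$.  Applying (ii) with $y=C'^{-1}w$, extended by
zeros, yields
$$1-d_v=\sum_{j<v}\ell_{vj}^2d_j=w^TC'^{-1}w\le\tau.$$
For $u<v$ we have $\ell_{vu}d_u=C_{uv}-\sum_{j<u}\ell_{uj}\ell_{vj}d_j$, which has
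absolute value at most $2\tau$ by (i) and Cauchy--Schwarz.  Hence
\begin{equation}\label{ell}
|\ell_{vu}|\le4\tau\quad\mbox{for }u<v,\qquad
\sum_{j<v}\ell_{vj}^2\le2\tau\le\tfrac12.
\end{equation}

Once $v$ is colored, let $\xi_v\in\mathbb R^k$ be the indicator vector of its
color minus $\FR1k\mathbf1$.  Let $\eta_v$ be $\xi_v$ minus its conditional
expectation given the earlier colors.  To color $v$, compute
$m_v=\sum_{j<v}\ell_{vj}\eta_j$, whose coordinates sum to $0$.  If all of them
have absolute value at most $1/k$, then use the distribution
$\FR1k\mathbf1+m_v$.  Otherwise, declare a {\it failure} and use the uniform
distribution.  This coloring is symmetric.  Each color always has conditional
probability at most $2/k$, which proves the last claim.

By \eqref{ell}, Freedman's inequality applies to each coordinate of $m_v$ with
$R=4\tau$, $S=4\tau/k$, and $x=1/k$.  Thus the probability of any failure is at
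most $2nk\exp(-\FR3{32k\tau})$, which is smaller than every power of $1/n$.
Without failures, $\xi_v=\sum_j\ell_{vj}\eta_j$ for all $v$, and both sides always
have norm $O(n)$.  Since martingale differences are orthogonal,
$$p_{uv}-\tfrac1k=\EE\langle\xi_u,\xi_v\rangle
=\sum_j\ell_{uj}\ell_{vj}\,\EE\|\eta_j\|^2+O(n^{-3}).$$
Put $e_j=\EE\|\eta_j\|^2-(1-\FR1k)d_j$.  Taking $u=v$ gives
$e_v+\sum_{j<v}\ell_{vj}^2e_j=O(n^{-3})$, so \eqref{ell} yields
$\max_j|e_j|=O(n^{-3})$.  Since $\sum_j|\ell_{uj}\ell_{vj}|\le\FR32$, the formula
for $p_{uv}$ follows.
\end{proof}

\begin{cor}\label{spectral}
Suppose that $G$ has at most $n$ vertices and $A\succeq-\lambda I$, where
$\lambda\ge n/4$.  For $k=\CL{n^{0.55}}$, Proposition~\ref{round} provides a
coloring with $p_{uv}=\FR1k+\gamma A_{uv}+O(n^{-3})$ for $u\ne v$, where
$\gamma=(1-O(n^{-2/5}))/\lambda$.
\end{cor}
\begin{proof}
Let $C=I+(1-n^{-2/5})A/\lambda$.  We have $C\succeq n^{-2/5}I$, and the
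off-diagonal entries are at most $4/n$.  Hence (i) and (ii) hold with
$\tau=16n^{-3/5}$.
\end{proof}

It is well known that the least eigenvalue of an $n$-vertex graph is at least
$-n/2$.  We need a stable form of this fact.

\begin{prop}\label{stable}
If $G$ has $n$ vertices and least eigenvalue $-\lambda$, then $\lambda\le n/2$.
Furthermore, for some $\chi\in\{-1,1\}^{V(G)}$, the matrices $A$ and
$\FR12(J-\chi\chi^T)$ differ in at most $2n^2-4n\lambda$ entries.
\end{prop}
\begin{proof}
Let $x$ be a unit eigenvector for $-\lambda$, and let $S=2A-J$.  Since $S$ has
entries $\pm1$ and $x^TSx\le-2\lambda$,
$$0\le\sum_{u,v}(S_{uv}+nx_ux_v)^2=2n^2+2n\,x^TSx\le2n^2-4n\lambda.$$
Choose $\chi$ with $\chi_ux_u\ge0$ for all $u$.  Where the two matrices differ,
$S_{uv}=\chi_u\chi_v$, and the corresponding summand is at least $1$.
\end{proof}

Taking $\lambda=n/2$ in Corollary~\ref{spectral}, every pair $P$ gains at least
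$\FR{2-o(1)}{3n}A[P]$.  Thus $f(n)\le3-\FR{3-o(1)}n$.  Since
$\pi_f(K_{m,m})=\FR{3m}{m+1}$ by~\cite[Theorem~3.2]{LW}, we also obtain the
following.

\begin{cor}
The maximum of $\pi_f$ over triangle-free $n$-vertex graphs is $3-\FR{6+o(1)}n$.
\end{cor}

\section{The Upper Bound for $K_4$-free Graphs}\label{sec:extremal}

The upper bound in Theorem~\ref{main} is equivalent to the following statement.

\begin{theorem}\label{upper}
If $G$ is a $K_4$-free graph with $n$ vertices, then
$\nu(G)\ge\FR13+\FR1{3n}+\bigl(\FR12-o(1)\bigr)n^{-4/3}$.
\end{theorem}

Let $-\lambda$ be the least eigenvalue of $G$.  If $\lambda\le\FR n2-n^{2/3}$,
then Corollary~\ref{spectral}, applied with $\FR n2-n^{2/3}$, gives every pair
gain at least $\FR1{3n}+(\FR23-o(1))n^{-4/3}$.  For the rest of this section,
assume $\lambda>\FR n2-n^{2/3}$.

Take $\chi$ from Proposition~\ref{stable}; its signs split $V(G)$ into two
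{\it sides}.  A vertex pair is {\it bad} if it is an edge within a side or a
nonedge joining the sides.  With $\beta(v)$ counting the bad pairs at $v$,
\begin{equation}\label{bad}
\sum_v\beta(v)\le4n^{5/3}.
\end{equation}
The largest eigenvalue is at least $\lambda$, and the squares of the eigenvalues
sum to $2|E(G)|$.  Hence $|E(G)|\ge\lambda^2=(\FR14-o(1))n^2$.  By \eqref{bad},
each side therefore has $(\FR12+o(1))n$ vertices.

Fix $\eps=\FR1{100}$.  Let $X$ be the set of vertices having at most $n^{1-\eps}$
nonneighbors, and let $s=|X|$.  Each $x\in X$ satisfies $\beta(x)\ge n/4$, so
$s\le16n^{2/3}$.  Also $X$ is independent.  Indeed, the common neighborhood of two
adjacent vertices of $X$ would be an independent set of size $n-o(n)$, leaving
only $o(n^2)$ edges in $G$.

A pair $P$ has {\it Type 1} if it avoids $X$.  It has {\it Type 2} if some vertex
of $P$ lies in $X$ and is adjacent to the other three.  Otherwise it has
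{\it Type 3}, and then some nonadjacent cross pair meets $X$.

We combine two strategies.  The first pushes $X$ toward the middle of the
ordering and gives the sharp constant on Type 2.  The second is used only rarely
and takes care of Types 1 and 3.

For $t,t'\in[0,1]$, let
\begin{equation}\label{h}
h(t,t')=\min\{t,t'\}^2+(1-\max\{t,t'\})^2
=\tfrac12-|t-t'|+(t-\tfrac12)^2+(t'-\tfrac12)^2.
\end{equation}
If $x$ and $x'$ sit at $t$ and $t'$, while $u$ and $u'$ are independent and
uniform, then $\{xx',uu'\}$ is separated with probability $h(t,t')$.  Hence
$\{xu,x'u'\}$ is separated with probability $\FR12(1-h(t,t'))$.

\begin{prop}\label{first}
Some random ordering gives gain at least $\FR1{3n}-O(n^{-7/5})$ on Type 1, at
least $\FR1{3n}+\FR12n^{-4/3}-O(n^{-7/5})$ on Type 2, and at least $-O(1/n)$ on
Type 3.
\end{prop}
\begin{proof}
Apply Corollary~\ref{spectral} to $G-X$ with $(n-s)/2$ in place of $\lambda$, so
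that $\gamma=2(1-O(n^{-2/5}))/(n-s)$.  Position these vertices as in the
associated ordering.  The claim for Type 1 follows from
Proposition~\ref{partition}(a).

Let $r=s+\CL{\sqrt n}$, and define $\rho\in(0,1)$ by $r\rho^2=2(1-\rho)$.  Thus
$\rho^2=O(n^{-1/2})$ and $\rho/2=(2r)^{-1/2}-O(n^{-1/2})$.  Independently of the
coloring, position $X$ by a uniformly random injection into the $r$ points
$\FR12+(1-\rho)\FR{2j-r-1}{2r}$ with $1\le j\le r$.  The positions $t$ and $t'$ of
two vertices of $X$ satisfy
$$\EE(t-\tfrac12)^2\le\FR{(1-\rho)^2}{12},\qquad
\EE|t-t'|=(1-\rho)\FR{r+1}{3r}.$$
By \eqref{h}, we have $\EE h(t,t')\le\FR13+\FR{\rho^2}6-\FR{1-\rho}{3r}=\FR13$.

If $P$ has two vertices $x,x'\in X$, then $P=\{xu,x'u'\}$ with $u,u'\notin X$.
Since $p_{uu'}=\FR1k+O(1/n)$, the positions of $u$ and $u'$ are within total
variation distance $O(1/n)$ of being independent and uniform.  The gain is
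therefore at least $-O(1/n)$.

If $P$ has exactly one vertex $x\in X$, then by Proposition~\ref{partition}(b) its
gain is $\gamma A[P,x]\,\EE\kappa_k(t)+O(n^{-3})$.  This is $O(1/n)$ in absolute
value, which completes Type 3.  In Type 2 the other three vertices do not form a
triangle, so $A[P,x]\ge\FR12$.  Moreover,
$$\EE\kappa_k(t)\ge\FR5{12}-\FR{(1-\rho)^2}{12}-O(1/k)
=\FR13\Bigl(1+\FR1{\sqrt{2r}}-O(n^{-1/2})\Bigr).$$
The gain is thus at least
$\FR1{3n}\bigl(1+\FR rn+\FR1{\sqrt{2r}}-O(n^{-2/5})\bigr)$.  By the AM--GM
inequality, $\FR rn+\FR1{\sqrt{2r}}\ge\FR32n^{-1/3}$.
\end{proof}

The second strategy exploits correlations among three vertices.  We produce them
by expanding the separation probability under independent positions.  Expansions
of this kind were used for general ordering constraints by Makarychev,
Makarychev, and Zhou~\cite{MMZ}.  Let $\phi(t)=1-2t$ and $\psi(t)=6t(1-t)-1$.

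\begin{prop}\label{cubic}
Let $g$ and $\mu$ be vectors with $|g_v|+|\mu_v|\le1$ for all $v$.  If each vertex
$v$ is positioned independently in $[0,1]$ with density $1+g_v\phi+\mu_v\psi$,
then $P$ has gain
$$\FR1{15}(gg^T)[P]+\FR1{105}(\mu\mu^T)[P]
+\FR1{105}\sum_{v\in P}\mu_v\,(gg^T)[P,v],$$
where the sum is over the four vertices of $P$.
\end{prop}
\begin{proof}
Expand the product of the four densities.  Each term assigns one of $1,\phi,\psi$
to each vertex, and we integrate their product over the region where $P$ is
separated.  The constant term gives $\FR13$.  For any other term, the integrals
for the three matchings sum to $0$, since $\int\phi=\int\psi=0$.  If some function
occurs at least three times, then these three integrals are equal and hence
vanish.  If $\phi$ occurs an odd number of times, then the reflection
$t\mapsto1-t$ shows that the integral vanishes.

There remain the multisets $\{\phi,\phi,1,1\}$, $\{\psi,\psi,1,1\}$,
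$\{\phi,\phi,\psi,1\}$, and $\{\phi,\phi,\psi,\psi\}$.  Write each as
$\{w,w,w_1,w_2\}$ with $w\in\{\phi,\psi\}$, and let $W(t)=\int_0^tw$.  When the
two copies of $w$ lie on one edge of $P$, they must both precede or both follow
the other two vertices.  The integral is then
$$\iint w_1(t)w_2(t')\bigl(W(t)^2+W(t')^2\bigr)\,dt\,dt'.$$
When they lie on a cross pair, the integral is $-\FR12$ times this, by symmetry.
The antiderivatives of $\phi$ and $\psi$ are $t(1-t)$ and $-t(1-t)(1-2t)$, so the
four values are $\FR1{15}$, $\FR1{105}$, $\FR1{105}$, and $0$.
\end{proof}

\begin{prop}\label{second}
Let $\theta=n^{-4/3+\eps}$.  Some random ordering gives gain at least
$\FR1{3n}+\FR14\theta$ on Type 1, at least $\FR1{3n}-O(n^{-4/3})$ on Type 2, and
at least $\FR14n^{-1+\eps/2}$ on Type 3.
\end{prop}
\begin{proof}
Let $L=\{v:\beta(v)\le n^{3/4}\}$.  This set is disjoint from $X$, and by
\eqref{bad} it omits at most $4n^{11/12}$ vertices.  We use three auxiliary graphs
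on $V(G)$, identified with their adjacency matrices:
\begin{itemize}
\item $H$ consists of the bad edges of $G$ that avoid $X$;
\item $B$ consists of the nonedges of $G$ that are bad or have an endpoint
outside $L$;
\item $B_X$ consists of the nonedges of $G$ that meet $X$.
\end{itemize}
Let $\hc=\chi/\sqrt n$.  Given a vector $y$, write $y=y_0\hc+y_\perp$ with
$y_\perp$ orthogonal to $\chi$.

\medskip\noindent
{\it Step 1: Vectors orthogonal to $\chi$.}
For $v\notin X$, let $N_v$ be the set of $H$-neighbors of $v$ in $L$, and let
$\overline N_v$ be the set of $G$-nonneighbors of $v$ in $L-\{v\}$.  We have
$|N_v|\le\beta(v)$ and $|\overline N_v|\ge\FR12n^{1-\eps}$.  If $v\in L$, then
$|\overline N_v|\ge n/4$.  Define
$$z_v(u)=\begin{cases}
1&\mbox{if }u\in N_v,\\
-\chi_u\chi_v|N_v|/|\overline N_v|&\mbox{if }u\in\overline N_v,\\
0&\mbox{otherwise.}\end{cases}$$
For $v\in X$, let $z_v=0$.  Every $z_v$ is orthogonal to $\chi$.  Its entries on
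$\overline N_v$ have absolute value at most $2n^{\eps-1}\beta(v)$, and at most
$4n^{-1/4}$ when $v\in L$.  Using \eqref{bad} and $\beta(v)\le n$, we obtain
\begin{equation}\label{z}
\|z_v\|^2\le3n^\eps\beta(v),\qquad
\sum_vz_v(u)^2\le n^{3/4}+16n^{2/3+2\eps}\le2n^{3/4}.
\end{equation}
(The last sum is $0$ unless $u\in L$.)  Put
$$T(P)=-\sum_{v\in P}(z_vz_v^T)[P,v],$$
and note that $T(P)=O(n^{2\eps})$.

\medskip\noindent
{\it Step 2: An ordering that produces $T(P)$.}
Let $Z$ be the matrix with columns $z_v$, and let $K=nI+Z^TZ$.  Let $\zeta$ be a
centered Gaussian vector with covariance $K$.  With $\alpha=105\,n^{-6/5+\eps}$,
set
$$g=n^{1/10}ZK^{-1}\zeta,\qquad\mu_v=-\alpha(\zeta_v^2-K_{vv}).$$
We have $\EE g\zeta^T=n^{1/10}Z$.  The formula for fourth moments of Gaussian
variables gives
\begin{equation}\label{moments}
\EE\mu_vg_ug_{u'}=-2\alpha n^{1/5}z_v(u)z_v(u'),\qquad
\EE\mu_u\mu_v=2\alpha^2K_{uv}^2.
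\end{equation}

The matrix $\EE gg^T$ equals $n^{1/5}ZK^{-1}Z^T$.  It annihilates $\chi$ and has
norm at most $n^{1/5}$.  Since $K\succeq nI$, its diagonal entries are at most
$2n^{-1/20}$, by \eqref{z}.

By \eqref{bad} and \eqref{z}, we have $K_{vv}=O(n^{1+\eps})$ and
$\sum_v\|z_v\|^2=O(n^{5/3+\eps})$.  Also $K_{uv}^2\le\|z_u\|^2\|z_v\|^2$ for
$u\ne v$.  Therefore
$$\max_u\sum_vK_{uv}^2=O(n^{8/3+2\eps}),\qquad
\sum_{u,v}K_{uv}^2=O(n^{10/3+2\eps}).$$
Thus $\EE\mu\mu^T$ has norm $O(n^{4/15+4\eps})$ and diagonal entries
$O(n^{-2/5+4\eps})$, and $\hc^T(\EE\mu\mu^T)\hc=O(n^{-1/15+4\eps})$.  Consequently,
the positive semidefinite matrix
$\Gamma=\FR1{15}\EE gg^T+\FR1{105}\EE\mu\mu^T$ satisfies
\begin{equation}\label{Gamma}
\|\Gamma\|=o(n^{1/3}),\qquad\hc^T\Gamma\hc=o(1),\qquad\Gamma_{vv}=O(n^{-1/20}).
\end{equation}

Since $\EE g_v^2\le2n^{-1/20}$ and $\alpha K_{vv}=O(n^{-1/5+2\eps})$, Gaussian
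tail bounds show that $|g_v|+|\mu_v|\le1$ for all $v$, except with probability
smaller than every power of $1/n$.  When these inequalities hold, use the ordering
of Proposition~\ref{cubic}; otherwise, use any ordering.  The expression in that
proposition has polynomially bounded second moment, so by Cauchy--Schwarz the
exceptional event contributes $O(n^{-3})$.  By \eqref{moments}, the gain is
\begin{equation}\label{rare}
\Gamma[P]+2n^{-1+\eps}T(P)+O(n^{-3}).
\end{equation}

\medskip\noindent
{\it Step 3: A coloring that cancels $\Gamma$.}
Let $\gamma=\FR2n(1-c_0n^{-1/3})$, where $c_0$ is a large constant, and let
$$M=\gamma A-3\theta H-3n^{3\eps}\theta B-3n^{-1+\eps/2}B_X.$$
Write $M=\FR\gamma2(J-\chi\chi^T)+R$.  A matrix $R'$ with at most $N$ nonzero
entries, each of absolute value at most $\delta$, satisfies
$\|R'\|\le\delta\sqrt N$ and $|\hc^TR'\hc|\le\delta N/n$.  The numbers of nonzero
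entries are $O(n^{5/3})$ for $A-\FR12(J-\chi\chi^T)$ and $H$, $O(n^{23/12})$ for
$B$, and $O(n^{5/3-\eps})$ for $B_X$.  Since $4\eps<\FR1{24}$, it follows that
$$\|R\|=O(n^{-1/6}),\qquad|\hc^TR\hc|=O(n^{-1/3}),$$
with constants independent of $c_0$.  Splitting the mixed term by the AM--GM
inequality gives $y^TRy\ge-O(n^{-1/3})y_0^2-\FR12\|y_\perp\|^2$.  Since
$J\succeq0$, a suitable choice of $c_0$ ensures
\begin{equation}\label{pd}
y^T(I+M)y\ge c_0n^{-1/3}y_0^2+\|y_\perp\|^2+y^TRy
\ge n^{-1/3}y_0^2+\tfrac12\|y_\perp\|^2.
\end{equation}

Let $q=n^{-1/3}$, $k=\CL{n^{1/3}}$, and $\omega=(1-q)(1-\FR1k)$.  Put
$D=3q\Gamma/\omega$.  By \eqref{Gamma}, we have $D_{vv}\le n^{-3/8}$ and
$$y^TDy\le2y_0^2\,\hc^TD\hc+2\|D\|\,\|y_\perp\|^2
=o(n^{-1/3})y_0^2+o(1)\|y_\perp\|^2.$$
Thus $I+M\succeq2D$ by \eqref{pd}.  Let $C$ be the matrix with unit diagonal that
agrees with $M-D$ off the diagonal.  Now $C\succeq I+M-D\succeq\FR12(I+M)$, so
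$C\succeq D$ and $C\succeq\FR12n^{-1/3}I$.

The entries of $M$ are $O(n^{-1+\eps/2})$, and $|D_{uv}|\le n^{-3/8}$ because
$D\succeq0$.  When $y_v=0$, Cauchy--Schwarz gives
$$(Cy)_v^2\le2(My)_v^2+2(Dy)_v^2
\le O(n^{-1+\eps})\|y\|^2+2D_{vv}\,y^TDy\le3n^{-3/8}y^TCy.$$
Hence Proposition~\ref{round} applies with $\tau=3n^{-3/8}$.

Use the associated ordering with probability $1-q$, and use the ordering of Step 2
with probability $q$.  By Proposition~\ref{partition}(a) and \eqref{rare}, the
terms involving $\Gamma$ cancel, and the gain is
$\FR\omega3M[P]+2\theta T(P)+O(n^{-3})$.  Since $B$ and $B_X$ consist of nonedges,
$B[P]$ and $B_X[P]$ are nonpositive.  As $\omega=1-O(n^{-1/3})$, the gain is at
least
\begin{equation}\label{total}
\FR{2A[P]}{3n}+\theta\bigl(2T(P)-H[P]\bigr)+\FR{n^{3\eps}\theta}2\,|B[P]|
+\FR{n^{-1+\eps/2}}2\,|B_X[P]|-O(n^{-4/3}).
\end{equation}

\medskip\noindent
{\it Step 4: Checking the pairs.}
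The second term in \eqref{total} is $O(n^{2\eps}\theta)$, which is $o(1/n)$.  For
Type 3 we have $|B_X[P]|\ge\FR12$, and the claim follows.  The claims for Types 1
and 2 also follow if $A[P]\ge1$ or $B[P]\ne0$.

Hence we may assume that $P=\{ab,cd\}$, that $ac$ is its only nonadjacent cross
pair, and that $ac\notin B$.  Thus $a$ and $c$ lie in $L$ and on the same side.
It suffices to show that $2T(P)-H[P]$ is at least $-O(n^{-1/4})$, and at least
$\FR12-O(n^{-1/4})$ when $P$ avoids $X$.

Let $e_b=H_{ab}=H_{bc}$ and $e_d=H_{ad}=H_{cd}$.  We have $z_b(a)=z_b(c)=e_b$ and
$z_d(a)=z_d(c)=e_d$, while $z_a(c)$ and $z_c(a)$ are $O(n^{-1/4})$.  The entries
$z_v(u)$ for adjacent $u$ and $v$ lie in $\{0,1\}$.  Therefore
\begin{align*}
2T(P)&=e_b(1-z_b(d))+e_d(1-z_d(b))+z_a(b)z_a(d)+z_c(b)z_c(d)+O(n^{-1/4}),\\
H[P]&=\tfrac12(e_b+e_d-H_{bd}).
\end{align*}
The four main terms of $2T(P)$ are nonnegative.

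If $e_b=e_d=0$, then $-H[P]=\FR12H_{bd}\ge0$.  If also $P$ avoids $X$, then $b$
and $d$ both lie on the side opposite $a$, so $H_{bd}=1$.

If exactly one of $e_b$ and $e_d$ is $1$, say $e_b$, then $d$ lies in $X$ or on
the side opposite $b$.  Hence $H_{bd}=z_b(d)=0$.  The first main term is $1$, and
$H[P]=\FR12$.

If $e_b=e_d=1$, then $H_{bd}=1$ and $H[P]=\FR12$.  When $b,d\in L$, the third main
term is $1$.  When $d\notin L$ the first is $1$, and when $b\notin L$ the second
is $1$.  This completes all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Use Proposition~\ref{second} with probability $n^{-\eps/4}$, and
Proposition~\ref{first} otherwise.  The gains on Types 1, 2, and 3 are
respectively at least
$$\FR1{3n}+\Bigl(\FR14-o(1)\Bigr)n^{-4/3+3\eps/4},\qquad
\FR1{3n}+\Bigl(\FR12-o(1)\Bigr)n^{-4/3},\qquad
\Bigl(\FR14-o(1)\Bigr)n^{-1+\eps/4}.$$
The middle quantity is the smallest.
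\end{proof}

\section{Complete Multipartite Graphs}\label{sec:multi}

We begin with two parts.  The exchange step below is the one used by Loeb and
West~\cite[Theorem~3.2]{LW}.  Summing its effect over all exchanges leads to a
closed formula.

\begin{theorem}\label{bip}
If $l,m\ge2$ and $d=\gcd(l-1,m-1)$, then
$$\FR1{\pi_f(K_{l,m})}=\FR13+\FR{l+m+1}{6lm}+\FR{(l-m)^2-d^2}{6lm(l-1)(m-1)}.$$
\end{theorem}
\begin{proof}
Automorphisms act transitively on the $\FR12lm(l-1)(m-1)$ pairs of nonincident
edges.  By averaging, $\nu(K_{l,m})$ is the largest fraction of them separated by
one ordering.

Given an ordering, name the parts $x_0,\dots,x_{l-1}$ and $y_0,\dots,y_{m-1}$ in
order of appearance.  If $x_i$ immediately precedes $y_j$, then exchanging them
changes the number of separated pairs by
$$i(m-1-j)-j(l-1-i)=i(m-1)-j(l-1).$$
Call this quantity $\delta_{ij}$.  No pair is separated when all $x_i$ precede all
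$y_j$.  Hence an ordering separates exactly $\sum\delta_{ij}$ pairs, summed over
those $(i,j)$ such that $y_j$ precedes $x_i$.  Placing $x_i$ at $\FR i{l-1}$ and
$y_j$ at $\FR j{m-1}$ collects all the positive terms and no negative ones.  Since
the sum of all $\delta_{ij}$ is $0$,
$$\nu(K_{l,m})=\FR1{lm}\sum_{i,j}\Bigl|\FR i{l-1}-\FR j{m-1}\Bigr|
=\int_0^1(F_l+F_m-2F_lF_m)\,dt,$$
where $F_l(t)=(\FL{(l-1)t}+1)/l$ is the distribution function of the points
$\FR i{l-1}$.

Let $S(t)=t-\FL t-\FR12$.  On $[0,1)$ we have $F_l=t-w_l$, where
$w_l(t)=(S(t)+S((l-1)t))/l$.  The integrand equals
$2t(1-t)+2S(t)(w_l+w_m)-2w_lw_m$.  Franel's identity~\cite{Fr} states that
$\int_0^1S(it)S(jt)\,dt=\gcd(i,j)^2/(12ij)$ for positive integers $i$ and $j$.  It
yields
$$\nu(K_{l,m})=\FR13+\FR1{6(l-1)}+\FR1{6(m-1)}-\FR{lm-1+d^2}{6lm(l-1)(m-1)},$$
which rearranges to the stated formula.
\end{proof}

\begin{cor}
For $n\ge4$, the graph $K_{\CL{n/2},\FL{n/2}}$ maximizes $\pi_f$ among bipartite
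graphs with $n$ vertices.  No other complete bipartite graph attains the maximum.
\end{cor}
\begin{proof}
Let $r=\FL{n/2}$.  Stars have no nonincident edges, so it suffices to compare the
graphs $K_{l,m}$ with $l,m\ge2$ and $l+m=n$.  If $|l-m|\le1$, then
Theorem~\ref{bip} gives $\nu=\FR13+\FR1{3r}$.  Otherwise, $d$ divides the nonzero
integer $l-m$, so $\nu\ge\FR13+\FR{n+1}{6lm}$.  Here $lm<r^2$ when $n=2r$, and
$lm<r(r+1)$ when $n=2r+1$.  In both cases $\nu>\FR13+\FR1{3r}$.
\end{proof}

For three parts we need a count.  Let $Y$ and $Z$ be disjoint sets of size $m$,
and call two vertices {\it alike} if they lie in the same set.  Given an ordering
of $Y\cup Z$, let $N(j)$ count the triples consisting of two alike vertices among
the first $j$, followed by a vertex of the other set in any later position.

\begin{prop}\label{count}
If $t=\FR j{2m}$, then $N(j)\ge m^3(t^2-\FR23t^3)+m^2(\FR12t^2-t)$.
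\end{prop}
\begin{proof}
Among the first $i$ vertices, let $d_i$ be the number in $Y$ minus the number in
$Z$, and let $a_i$ be the number in the same set as vertex $i+1$.  The number of
counted triples with vertex $i+1$ in the middle is
$a_i(m-i+a_i)=ma_i-\FR14(i^2-d_i^2)$.  The sum $\sum_{i<j}a_i$ counts the alike
pairs among the first $j$ vertices, so it equals $\FR14(j^2+d_j^2)-\FR j2$.  Hence
$$N(j)=\FR{mj^2}4-\FR{mj}2-\FR{j^3}{12}+\FR{j^2}8-\FR j{24}
+\FR14\Bigl(md_j^2+\sum_{i<j}d_i^2\Bigr).$$
Since $d_i^2\ge1$ for odd $i$, the last term is at least $j/8$.  Discard the last
two terms and substitute $j=2mt$.
\end{proof}

In $K_{1,m,m}$, the ordering player profits by putting the single vertex in the
middle.  A larger third part cannot be concentrated there, since the pair player
may choose pairs that use two of its vertices.

\begin{theorem}\label{trip}
If $s,m\ge2$ and $\sigma_s=\FR{\sqrt{s+1}-\sqrt2}{\sqrt{s+1}+\sqrt2}$, then
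$\nu(K_{s,m,m})\le\FR13+\FR{5-\sigma_s}{24(m-1)}$.
\end{theorem}
\begin{proof}
Let the parts be $X$, $Y$, and $Z$, with $|X|=s$, and fix an optimal random
ordering.  Let $x$ and $x'$ be uniformly chosen distinct vertices of $X$.  Let $t$
and $t'$ be the fractions of $Y\cup Z$ preceding them.  Define $\eta\ge0$ by
$\eta^2=12\,\EE(t-\FR12)^2$.

First let the pair player choose uniformly among the $2m^2(m-1)$ pairs whose
vertices are $x$, two alike vertices, and one vertex of the remaining part.  Each
such $4$-set carries two pairs.  One of them is separated unless the alike
vertices are the first two or the last two of the four, in which case neither is.
Apply Proposition~\ref{count} to the ordering with parameter $t$, and to its
reverse with parameter $1-t$.  At least $\FR13m^3-m^2(\FR12+t(1-t))$ of the
$m^2(m-1)$ sets have no separated pair.  Therefore
\begin{equation}\label{one}
\nu\le\FR13+\FR{\FR16+\EE\,t(1-t)}{2(m-1)}=\FR13+\FR{5-\eta^2}{24(m-1)}.
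\end{equation}

Next let the pair player choose $\{xu,x'u'\}$, with $u$ and $u'$ uniformly chosen
distinct vertices of $Y\cup Z$.  Given the ordering and $x,x'$, the probability
that $u$ and $u'$ both precede or both follow $\{x,x'\}$ is
$$h(t,t')-\FR{t(1-t)+t'(1-t')}{2m-1}.$$
Hence $\nu\le\FR12(1-\EE h(t,t'))+\FR1{4(2m-1)}$.  If $\EE h(t,t')\ge\FR13$, then
this is at most $\FR13+\FR4{24(m-1)}$, which suffices.

We may thus assume $\EE h(t,t')<\FR13$.  For numbers $t_1\le\dots\le t_s$ we have
$$\sum_{i<j}(t_j-t_i)=\sum_i(2i-s-1)(t_i-\tfrac12),\qquad
\sum_i(2i-s-1)^2=\FR{s(s^2-1)}3.$$
By Cauchy--Schwarz, $\EE|t-t'|\le\FR\eta3\sqrt{\FR{s+1}{s-1}}$.  Now \eqref{h}
gives $\eta^2-2\eta\sqrt{\FR{s+1}{s-1}}+1<0$.  Thus
$\eta>(\sqrt{s+1}-\sqrt2)/\sqrt{s-1}$, which means $\eta^2>\sigma_s$.  Substituting
in \eqref{one} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $s=\FR12n^{2/3}+O(1)$ with $n-s$ even, and let $m=(n-s)/2$.  Since
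$5-\sigma_s\le4(1+1/\sqrt{2s})$, Theorem~\ref{trip} gives
$$\nu(K_{s,m,m})\le\FR13+\FR{1+1/\sqrt{2s}}{3(n-s-2)}
=\FR13+\FR1{3n}+\FR12n^{-4/3}+O(n^{-5/3}).$$
This matches Theorem~\ref{upper}, and taking reciprocals finishes the proof.
\end{proof}

\begin{cor}
If $n>150$, then $\pi_f(K_{1,\FL{(n-1)/2},\CL{(n-1)/2}})<f(n)$.
\end{cor}
\begin{proof}
Theorem~6.4 of~\cite{LW} implies $\nu(K_{1,r,r})\ge\FR13+\FR5{24r}$.  The graph in
the statement is contained in $K_{1,r,r}$ with $r=\FL{n/2}$, so its value is at
least $\FR13+\FR5{12n}$.  On the other hand, $\sigma_7=\FR13$.  With
$m=\FL{(n-7)/2}$, Theorem~\ref{trip} gives
$\nu(K_{7,m,m})\le\FR13+\FR7{18(n-10)}$, which is smaller when $n>150$.
\end{proof}

\section{Circular Separation Dimension}\label{sec:circ}

On a circle, two nonincident edges count as separated when they do not cross as
chords.  Let $\pi_f^\circ(G)$ be the reciprocal of the value of the resulting
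game.  Loeb and West~\cite[Theorem~7.4]{LW} proved $\pi_f^\circ(G)\le\FR32$, with
a saving of order $n^{-4}$ for $K_4$-free graphs.  Here too the true saving has
order $1/n$.

\begin{theorem}
The maximum of $\pi_f^\circ$ over $K_4$-free $n$-vertex graphs is
$\FR32-\FR{3+o(1)}{4n}$.
\end{theorem}
\begin{proof}
Take the coloring of Corollary~\ref{spectral} with $\lambda=n/2$, and close the
associated ordering into a circle.  Condition on the color classes within $P$.
Exactly one of the three matchings on four points crosses.  For class sizes $(4)$,
$(3,1)$, or $(1,1,1,1)$, the separation probability is therefore $\FR23$.  For
sizes $(2,1,1)$, it is $1$ or $\FR12$, according as the large class is an edge of
$P$ or a cross pair.  Sizes $(2,2)$ occur with probability at most $12/k^2$, which
is $o(1/n)$.  Hence $P$ is separated with probability
$\FR23+\FR13p[P]+o(1/n)$, and this is at least $\FR23+\FR{1-o(1)}{3n}$.

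For sharpness, take $K_{1,m,m}$ with $m=\FL{(n-1)/2}$ and parts $\{x\}$, $Y$, and
$Z$.  The pair player chooses uniformly among the $2m^2(m-1)$ pairs using $x$.
Cut a circular ordering at $x$ to obtain a linear ordering of $Y\cup Z$.  If
$u,u',w$ is a triple counted by $N(2m)$, in this order, then $xu'$ crosses $uw$.
The reversed ordering supplies further crossing pairs, all distinct from these.
By Proposition~\ref{count}, at least $\FR23m^3-m^2$ pairs cross.  The value of the
game is thus at most $\FR23+\FR1{6(m-1)}$, which equals $\FR23+\FR{1+o(1)}{3n}$.
\end{proof}

\end{document}
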